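\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Global regularity for an Oldroyd-type model with power-law relaxation and no stress diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\hrulefill}

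{\bf Abstract:} The two-dimensional corotational Oldroyd-B model of \cite{AP} has global solutions for large data because its stress is bounded a priori. We prove global regularity for large data in an upper-convected model which has no such bound and no stress diffusion. This is the Leonov model, whose planar form is the Giesekus equation with mobility $1/2$ and a stress-dependent relaxation rate. In two dimensions, strong solutions are global and unique whenever the rate grows faster than linearly with the stress. No-slip walls are allowed, and Glen's power law is covered. In three periodic dimensions, if the rate grows like a power larger than three, solutions are global at zero or small Reynolds number, and in general they persist as long as a Serrin norm of the velocity is finite. The proofs measure the variation of the stress in its own affine-invariant metric, which removes the velocity gradient from the estimates.

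\noindent{\hrulefill}

\section{Introduction}
We study the following system for an incompressible viscoelastic fluid in dimension $d=2,3$:
\begin{equation}\label{sys}
\begin{cases}
\varrho(\pa_tu+u\cdot\na u)-\nu\Delta u+\na \mathrm{p}=\mu\D\sigma+f, & (t,x)\in\R^+\times\Omega,\\
\pa_t\sigma+u\cdot\na\sigma-(\na u)\sigma-\sigma(\na u)^{\top}+b(s)\,\sigma N=0, & (t,x)\in\R^+\times\Omega,\\
\D u=0, & (t,x)\in\R^+\times\Omega,\\
(\varrho u,\sigma)(t=0)=(\varrho u_0,\sigma_0), & x\in\Omega.
\end{cases}
\end{equation}
Here $u$ is the velocity, $(\na u)_{ij}=\pa_ju_i$, $\mathrm p$ is the pressure and $f$ is a body force. The constants are $\nu,\mu>0$ and $\varrho\geq0$, and $\varrho=0$ describes creeping flow. The conformation tensor $\sigma$ takes values in
$$\M=\{\sigma\in\R^{d\times d}:\ \sigma=\sigma^\top>0,\ \det\sigma=1\},$$
and, with $\dev X=X-\frac1d(\tr X)I$,
$$s=\tfrac12\tr(\sigma+\sigma^{-1})\geq d,\qquad N=\dev(\sigma-\sigma^{-1}).$$
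Throughout the paper, the relaxation rate satisfies
\begin{equation}\label{b}
b\in C^1([d,\infty)),\qquad b\geq0,\qquad b'\geq0 .
\end{equation}
The set $\Omega$ is either a bounded smooth domain, with $u=0$ on $\pa\Omega$, or the torus $\T^d=(\R/2\pi\mathbb Z)^d$, with $u$ and $f$ of mean zero.

System \eqref{sys} is Leonov's model \cite{Le}. Rates $b$ that depend on the invariants of $\sigma$ are a usual part of it, see \cite{SL}. When $d=2$ we have $s=\tr\sigma$ and $N=2\dev\sigma$, so the stress equation reads
\begin{equation}\label{gie}
\pa_t\sigma+u\cdot\na\sigma-(\na u)\sigma-\sigma(\na u)^{\top}+b(\tr\sigma)(\sigma^2-I)=0 .
\end{equation}
For constant $b$ this is the Giesekus equation \cite{Gi} with mobility $1/2$. The choice $b=c|\dev\sigma|^{n-1}$ gives power-law creep with exponent $n$, and $n=3$ is Glen's law for ice \cite{Gl}.

For comparison, the general Oldroyd-B model has the stress equation
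\begin{equation}\label{old}
\pa_t\tau+u\cdot\na\tau+\tau\omega-\omega\tau+\beta(\mathbb D\tau+\tau\mathbb D)+\alpha\tau=\mu_2\mathbb D ,
\end{equation}
where $\mathbb D$ and $\omega$ are the symmetric and skew parts of $\na u$. With $\sigma=I+\tau$, $\beta=-1$ and $\mu_2=2$, equations \eqref{gie} and \eqref{old} differ only in the relaxation term. In particular, \eqref{sys} keeps the full stretching term and the full coupling.

\subsection{A review of related results}
The local and small-data theory for \eqref{old} goes back to Guillop\'e and Saut \cite{GS} and to Fern\'andez-Cara, Guill\'en and Ortega \cite{FGO}. Chemin and Masmoudi \cite{CM} developed it in critical Besov spaces. For the corotational model $\beta=\mu_2=\alpha=0$, Li, Yu and Zhu \cite{LYZ} proved ill-posedness in $\dot B^{d/p-1}_{p,r}\times\dot B^{d/p}_{p,r}$ for every $r>1$, which shows that the index $r=1$ in \cite{AP} is sharp.

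The main question behind this theory is whether regular solutions with large data are global. Weak solutions were constructed by Lions and Masmoudi \cite{LM} for $\beta=0$. For the Giesekus model they are due to Masmoudi \cite{Ma} and to Bul\'i\v cek, Los, Lu and M\'alek \cite{BLLM}. Continuation criteria can be found in \cite{CM,KMT,LMZ} and, more recently, in \cite{Pe}. The global regularity results for large data are of two kinds.

Those of the first kind add diffusion to the stress equation. We refer to Constantin and Kliegl \cite{CK}, to Bul\'i\v cek, M\'alek and Rodriguez \cite{BMR} for models of Giesekus type, and to \cite{WZZ} for bounded domains.

Those of the second kind use a constitutive law that bounds the stress in $L^\infty$ whatever the velocity. An example is the following theorem of De Anna and Paicu.
\begin{theorem}[\cite{AP}]
Let $d=2$, $\beta=\mu_2=0$, $\alpha\geq0$ and $2<p<\infty$. For divergence-free $u_0\in L^2\cap\dot B^{2/p-1}_{p,1}$ and $\tau_0\in L^2\cap\dot B^{2/p}_{p,1}$, the Navier--Stokes equations on $\R^2$, forced by $\D\tau$ and coupled with \eqref{old}, have a global solution that retains this regularity. It is unique if $p\leq4$.
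\end{theorem}
They also allow small $\beta$ and $\mu_2$ when $\alpha>0$, with a smallness that is exponential in the data. Further results of the second kind are those of Constantin and Masmoudi \cite{CoM} on rod-like polymers, of Constantin and Sun \cite{CS} on a law that responds to the strain rate, and of Chupin \cite{Ch1,Ch2} on integral and differential models in $\T^2$. The paper \cite{Ch2} is the closest to ours.

System \eqref{sys} belongs to neither class. If $b(s)=s^m$, then steady planar extension at a large rate $\dot\varepsilon$ produces a stress of size $\dot\varepsilon^{1/(m+1)}$. We know of no earlier global regularity theorem for large data, without stress diffusion, in which the stress grows like a power of the strain rate.

\subsection{Main Results}
Let $\BB$ be the space of divergence-free fields in $W^{3/2,4}(\Omega)$ that vanish on $\pa\Omega$, or have mean zero on the torus. We call the data \emph{admissible} if
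$$u_0\in\BB,\qquad\sigma_0\in W^{1,4}(\Omega;\M),\qquad f\in L^4_{\rm loc}([0,\infty);L^4(\Omega)).$$
A \emph{strong solution} on $[0,T]$ is a solution with
$$u\in L^4(0,T;W^{2,4}),\qquad\varrho\pa_tu\in L^4(0,T;L^4),\qquad\sigma\in \mathcal C([0,T];W^{1,4}(\Omega;\M)).$$

\begin{theorem}\label{th1}
Let $d=2$, and let $\Omega$ be a bounded smooth domain or $\T^2$. There is a constant $\kappa_*=\kappa_*(\Omega)$ with the following property. Assume \eqref{b} and
\begin{equation}\label{b2}
\liminf_{s\to\infty}\frac{b(s)}{s}>\kappa_*\frac\mu\nu .
\end{equation}
Then, for every $\varrho\geq0$ and all admissible data, \eqref{sys} has a unique global strong solution. If $f\in L^\infty(0,\infty;L^4)$, then
\begin{equation}\label{exp}
\|\sigma(t)\|_{W^{1,4}}+\|u\|_{L^4(0,t;W^{2,4})}\leq Ce^{Ct}\qquad\text{for all }t\geq0 .
\end{equation}
\end{theorem}

\begin{theorem}\label{th2}
Let $\Omega=\T^3$. Assume \eqref{b} and $\liminf_{s\to\infty}b(s)/s^m>0$ for some $m>3$. For admissible data, let $T^*$ be the lifespan of the unique strong solution of \eqref{sys}.
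\begin{itemize}
\item[(i)] If $\varrho=0$, then $T^*=\infty$.
\item[(ii)] If $\varrho>0$ and $T^*<\infty$, then $\int_0^{T^*}\|u\|_{L^6}^4\dd t=\infty$.
\item[(iii)] If $f\in L^\infty(0,\infty;L^4)$, there is $\varrho_0>0$, depending on $\nu,\mu,b$ and the data, such that $T^*=\infty$ for all $\varrho\leq\varrho_0$.
\end{itemize}
\end{theorem}

\begin{remark}
If $b(s)/s\to\infty$, then \eqref{b2} restricts neither the parameters nor the data. Examples are $b=1+\varepsilon s^m$ with any $\varepsilon>0$ and $m>1$, and Glen's law $b=c(s^2-4)$. Theorem \ref{th2}(ii) is the Serrin criterion of the Navier--Stokes equations. It involves neither the stress nor any derivative of $u$.
\end{remark}

\begin{remark}
The theorems do not cover constant $b$, nor the Oldroyd-B model \eqref{old}. Proposition \ref{sharp} shows that the linear growth in \eqref{b2} cannot be lowered to a smaller power in our key estimate. We do not claim that solutions blow up below this threshold, and we do not expect $m>3$ to be optimal.
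\end{remark}

\subsection{Main Idea}
Take $b=s^m$ and write $\Lambda=\log(e+\|\na\sigma\|_{L^4})$. For creeping flow, the usual argument combines the three estimates
$$\|\sigma\|_{L^\infty}^{m+1}\lesssim\|\na u\|_{L^\infty},\qquad\|\na u\|_{L^\infty}\lesssim\|\sigma\|_{L^\infty}\Lambda,\qquad\Lambda'\lesssim\|\na u\|_{L^\infty}.$$
This gives $\Lambda'\lesssim\Lambda^{1+1/m}$, which allows blow-up for every $m$. The loss is in the third estimate, which accounts for the compression of the stress into thin layers.

However, a flow that compresses a material element also stretches it. Stretching raises the stress, and the stress then relaxes and forgets its earlier variations. To use this, we measure both the variation of $\sigma$ and the separation of particles by means of $\sigma$ itself. The infinitesimal version is
\begin{equation}\label{Q}
Q=\sum_{k,l}\sigma_{kl}\tr\big(\sigma^{-1}\pa_k\sigma\,\sigma^{-1}\pa_l\sigma\big).
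\end{equation}
This quantity is invariant under linear deformations, so $\na u$ does not appear in its equation. For $d=2$ the space $\M$ is a hyperbolic plane, and relaxation contracts it fast enough to give
$$(\pa_t+u\cdot\na)Q^2+2bs\,Q^2\leq8(s^2Q^2)^{3/4}|\na^2u|,\qquad|\D\sigma|^4\leq s^2Q^2 .$$
The same weight $s^2Q^2$ occurs in both inequalities, and the damping dominates it under \eqref{b2}. We thus get a \emph{linear} bound for $\D\sigma$ in terms of $\na^2u$ in $L^4$, which maximal regularity closes.

For $d=3$ the space $\M$ contains flat planes, and the contraction can be weaker than the compression by a factor $s^{1/2}$. We therefore follow pairs of particles and propagate a H\"older bound whose exponent is about $\|s\|_{L^\infty}^{-1/2}$. This costs a fixed power of $\|s\|_{L^\infty}$, which the relaxation absorbs.

\begin{remark}
Several ingredients come from earlier work. The affine-invariant metric was used to analyse viscoelastic turbulence in \cite{HMZG}. Differentiating along transported directions is the idea of Chemin's striated regularity \cite{Che}. Propagating a modulus of continuity through pairs of points is familiar from \cite{KNV}. The subtraction of an elliptic velocity in Section \ref{sec4} follows a device from compressible flow, see \cite{SWZ}.
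\end{remark}

{\bf Organization of this paper.} Section \ref{sec2} collects the tools and the local theory. Theorem \ref{th1} is proved in Section \ref{sec3}, and Theorem \ref{th2} in Section \ref{sec4}.

\section{Preliminaries}\label{sec2}
{\bf Notation.} We write $D_t=\pa_t+u\cdot\na$, $A=\na u$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\Omega)}$. Matrices and tensors carry the Frobenius norm $|\cdot|$, and repeated indices are summed. For a periodic function $F$, we set $[F]_\gamma=\sup|F(x)-F(y)|/|x-y|^\gamma$, the supremum being over $x\ne y$ in $\R^3$. The Leray projector is $\mathbb P$.

The first lemma is maximal regularity for the Stokes system \cite{So,GiS}, with the trace space identified in \cite{Am}. The dependence on $\varrho$ and $\nu$ follows by rescaling time. For $\varrho=0$ it is the stationary estimate \cite{Ga}.

\begin{lemma}\label{stokes}
There is $K_0=K_0(\Omega)$ such that the following holds for all $\varrho\geq0$ and $\nu,T>0$. For $u_0\in\BB$ and $F\in L^4(0,T;L^4)$, the problem $\varrho\pa_tu-\nu\Delta u+\na\mathrm p=F$, $\D u=0$, $\varrho u(0)=\varrho u_0$, with the boundary or mean conditions above, has a unique solution $u\in L^4(0,T;W^{2,4})$ with $\varrho\pa_tu\in L^4(0,T;L^4)$. It satisfies $\varrho u\in\mathcal C([0,T];\BB)$ and
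$$\varrho\nu^3\sup_{[0,T]}\|u\|_\BB^4+\nu^4\int_0^T\|u\|_{W^{2,4}}^4\dd t\leq K_0\Big(\varrho\nu^3\|u_0\|_\BB^4+\int_0^T\|F\|_4^4\dd t\Big).$$
\end{lemma}

\begin{lemma}\label{prod}
For $d=2,3$ one has $\|u\cdot\na u\|_4\leq C\|u\|_{2d}\|u\|_\BB$.
\end{lemma}
\begin{proof}
For $d=2$, multiply the interpolation inequalities $\|u\|_\infty\leq C\|u\|_4^{2/3}\|u\|_\BB^{1/3}$ and $\|\na u\|_4\leq C\|u\|_4^{1/3}\|u\|_\BB^{2/3}$. For $d=3$, use H\"older's inequality and $W^{1/2,4}\hookrightarrow L^{12}$.
\end{proof}

\begin{lemma}\label{LP}
Let $v=\mu\nu^{-1}(-\Delta)^{-1}\mathbb P\D\sigma$ on $\T^3$ and $0<\gamma\leq1/4$. Then, with $C$ independent of $\gamma$,
$$[\na v]_\gamma\leq\frac C\gamma[\sigma]_\gamma,\qquad\|\na v\|_\infty\leq\frac C\gamma(1+\|\sigma\|_\infty)\log(e+[\sigma]_\gamma).$$
\end{lemma}
\begin{proof}
Let $\dot\Delta_j$ be the dyadic blocks \cite{BCD}. Only indices bounded from below contribute. The map $\sigma\mapsto\dot\Delta_j\na v$ is the convolution with a dilate of a fixed Schwartz kernel of mean zero. Hence
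$$\|\dot\Delta_j\na v\|_\infty+2^{-j}\|\dot\Delta_j\na^2v\|_\infty\leq C\min\{\|\sigma\|_\infty,2^{-j\gamma}[\sigma]_\gamma\}.$$
The first claim follows from $\sum_j\min\{1,2^j|h|\}2^{-j\gamma}\leq C|h|^\gamma/\gamma$. For the second, split the sum at $j\approx\gamma^{-1}\log_2(e+[\sigma]_\gamma)$.
\end{proof}

A tangent vector to $\M$ at $\sigma$ has the form $\sigma^{1/2}X\sigma^{1/2}$ with $X$ symmetric and trace-free. We define its length to be $|X|$.

\begin{lemma}[see {\cite[Chapter II.10]{BH}}]\label{geo}
With this metric, $\M$ is a complete, simply connected Riemannian manifold of nonpositive curvature. Its geodesics are the curves $\theta\mapsto\sigma^{1/2}e^{\theta X}\sigma^{1/2}$. The maps $\sigma\mapsto G\sigma G^\top$ with $\det G=1$ are isometries.
\end{lemma}
In particular, any two points are joined by a unique geodesic, and $\dist^2$ is smooth on $\M\times\M$.

\begin{lemma}\label{trace}
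For $\sigma\in\M$,
\begin{equation}\label{alg}
|\sigma|,\ |\sigma^{-1}|,\ |N|\leq2s,\qquad|N|\geq\sqrt2\,(s/d-1),\qquad\operatorname{grad}s=\tfrac12\sigma N .
\end{equation}
Solutions of the stress equation in \eqref{sys} satisfy $D_t\det\sigma=0$ and
\begin{equation}\label{s}
D_ts=A:N-\tfrac12b(s)|N|^2 .
\end{equation}
\end{lemma}
\begin{proof}
The upper bounds are clear. Since $\det\sigma=1$, the largest eigenvalue of $\sigma-\sigma^{-1}$ is nonnegative and the smallest is nonpositive. Their difference is therefore at least $\max_i|\lambda_i-\lambda_i^{-1}|\geq2s/d-2$, where the $\lambda_i$ are the eigenvalues of $\sigma$. This gives the lower bound. The derivative of $s$ in the direction $\sigma^{1/2}X\sigma^{1/2}$ is $\frac12\tr(NX)$, which gives the gradient. The last two statements then follow from $\tr A=\tr N=0$.
\end{proof}

The local theory follows the classical scheme of \cite{GS,FGO}.

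\begin{proposition}\label{local}
For admissible data, \eqref{sys} has a unique strong solution on a maximal interval $[0,T^*)$. If $T^*<\infty$, then $\varrho\|u(t)\|_\BB+\|\sigma(t)\|_{W^{1,4}}$ is unbounded as $t\to T^*$. The function $\na\sigma$ is absolutely continuous along almost every trajectory, and if $s\leq Z$, then
\begin{equation}\label{naive}
\frac{\dd}{\dd t}\|\na\sigma\|_4\leq C_Z\big\{(1+\|\na u\|_\infty)\|\na\sigma\|_4+\|\na^2u\|_4\big\}.
\end{equation}
\end{proposition}
\begin{proof}
Let $\bar u$ be divergence-free, satisfy the boundary or mean condition, and lie in the ball
$$\|\bar u\|_{L^4(0,T;W^{2,4})}+\varrho\|\bar u\|_{L^\infty(0,T;\BB)}\leq L,\qquad\text{where }T\leq1,\ T^{3/4}L\leq1 .$$
Since $W^{2,4}\hookrightarrow C^1$, the flow of $\bar u$ is bi-Lipschitz and preserves volume. Solve the stress equation with velocity $\bar u$ along this flow. By Lemma \ref{trace}, $D_ts\leq2|\na\bar u|s$, so $\sigma$ stays in a compact subset of $\M$ determined by $\|\sigma_0\|_\infty$.

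In Lagrangian variables, $\sigma$ solves an ordinary differential equation with coefficients in $L^4(0,T;W^{1,4})$. Hence $\sigma\in\mathcal C([0,T];W^{1,4})$, and $\na\sigma$ is absolutely continuous along almost every trajectory. Differentiating the equation gives \eqref{naive} with $\bar u$ in place of $u$. Thus $\|\sigma\|_{W^{1,4}}\leq L_0$, where $L_0$ depends only on $\|\sigma_0\|_{W^{1,4}}$.

Now define $u$ by Lemma \ref{stokes} with $F=f+\mu\D\sigma-\varrho\bar u\cdot\na\bar u$. We have
$$\|F\|_{L^4L^4}\leq\|f\|_{L^4L^4}+CT^{1/4}(L_0+L^2).$$
So $\bar u\mapsto u$ preserves the ball if $L$ is chosen large and then $T$ small.

The ball is complete for the norm $\|\cdot\|_*=\|\cdot\|_{L^2H^1}+\varrho\|\cdot\|_{L^\infty L^2}$. Consider two inputs, and denote differences by $\delta$. Since $\|\delta\bar u\cdot\na\sigma\|_2\leq CL_0\|\delta\bar u\|_{H^1}$, the $L^2$ estimates give
$$\|\delta\sigma\|_{L^\infty L^2}\leq C_LT^{1/2}\|\delta\bar u\|_*,\qquad\|\delta u\|_*\leq C_LT^{1/2}\big(\|\delta\sigma\|_{L^\infty L^2}+\|\delta\bar u\|_*\big).$$
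The map is therefore a contraction for small $T$, and the same estimates give uniqueness. The existence time depends only on the norms of the data, which yields the continuation statement.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{sec3}
Here $d=2$, so that
\begin{equation}\label{2d}
s=\tr\sigma,\qquad\sigma+\sigma^{-1}=sI,\qquad N=\sigma-\sigma^{-1},\qquad D_ts=2A:\sigma-b(s^2-4).
\end{equation}
The section has four parts: (1) evolution of the invariant gradient; (2) estimation of the elastic force; (3) global existence; (4) optimality of the key estimate.

\subsection{Evolution of the invariant gradient}
Set
$$X_k=\sigma^{-1/2}\pa_k\sigma\,\sigma^{-1/2},\qquad G_{kl}=\tr(X_kX_l),$$
so that \eqref{Q} reads $Q=\sigma_{kl}G_{kl}$. The matrices $X_k$ are symmetric, and they are trace-free because $\det\sigma=1$. The matrix $G$ is positive semidefinite.

\begin{proposition}\label{key}
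A strong solution satisfies, almost everywhere,
\begin{gather}
|\D\sigma|^2\leq sQ,\qquad|\na\sigma|^2\leq s^3Q,\label{divQ}\\
D_tQ+b(s)s\,Q\leq4s^{3/2}|\na^2u|\,Q^{1/2}.\label{DQ}
\end{gather}
\end{proposition}
\begin{proof}
All quantities are invariant under rotations. At a given point we may thus assume $\sigma=\operatorname{diag}(\lambda_1,\lambda_2)$, with $\lambda_1\lambda_2=1$ and $\lambda_i\leq s$. Then $Q=\sum_k\lambda_k|X_k|^2$.

Each column of a trace-free symmetric $2\times2$ matrix $X$ has squared length $|X|^2/2$. Therefore
$$|\D\sigma|^2=\sum_i\lambda_i\Big(\sum_k\lambda_k^{1/2}(X_k)_{ik}\Big)^2\leq2s\sum_k\lambda_k\sum_i(X_k)_{ik}^2=sQ .$$
Also $|\na\sigma|^2\leq s^2\sum_k|X_k|^2\leq s^3Q$. This proves \eqref{divQ}.

For \eqref{DQ}, put $W_k=\sigma^{-1}\pa_k\sigma$, so that $G_{kl}=\tr(W_kW_l)$. The stress equation gives
\begin{align*}
D_t\sigma^{-1}&=-\sigma^{-1}A-A^\top\sigma^{-1}+bN\sigma^{-1},\\
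D_t\pa_k\sigma&=-A_{jk}\pa_j\sigma+A\pa_k\sigma+\pa_k\sigma A^\top+(\pa_kA)\sigma+\sigma(\pa_kA)^\top-\pa_k(b\sigma N).
\end{align*}
Combining these, we find
$$D_tW_k=[W_k,A^\top-bN]-A_{jk}W_j+\sigma^{-1}(\pa_kA)\sigma+(\pa_kA)^\top-\pa_k(bN).$$
The commutators do not contribute to $D_t\tr(W_kW_l)$. The terms $-A_{jk}W_j$ contribute $-2\sigma_{kl}A_{jk}G_{jl}$ to $D_tQ$, and this cancels the contribution $(A\sigma+\sigma A^\top)_{kl}G_{kl}$ of $D_t\sigma$. What remains is
\begin{equation}\label{id}
D_tQ=-b(\sigma N)_{kl}G_{kl}-2\sigma_{kl}\tr\big(\pa_k(bN)W_l\big)+4\sigma_{kl}\tr\big(\sigma^{-1/2}(\pa_kA)\sigma^{1/2}X_l\big).
\end{equation}

Since $-\sigma N\leq s\sigma$ as quadratic forms, the first term is at most $bsQ$.

For the second term, note that $\tr(NW_l)=2\pa_ls$ and $\pa_kN=\pa_k\sigma+\sigma^{-1}\pa_k\sigma\,\sigma^{-1}$. Using the symmetry of $\sigma_{kl}$ and \eqref{2d}, we get
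$$\sigma_{kl}\tr\big((\pa_kN)W_l\big)=\sigma_{kl}\tr\big((\sigma+\sigma^{-1})X_kX_l\big)=sQ .$$
So the second term equals $-2bsQ-4b'\,\sigma\na s\cdot\na s$, which is at most $-2bsQ$ by \eqref{b}.

Finally, $|\sigma^{-1/2}(\pa_kA)\sigma^{1/2}|\leq s|\pa_kA|$. Hence the third term is at most
$$4s\sum_k\lambda_k|\pa_kA||X_k|\leq4s^{3/2}|\na^2u|Q^{1/2}.$$
Adding the three bounds gives \eqref{DQ}.
\end{proof}

\subsection{Estimation of the elastic force}
The next estimate is linear, and it uses no bound on $\sigma$ or $\na u$.

\begin{proposition}\label{lin}
Suppose that $b(s)s\geq\kappa s^2-M$ for all $s\geq2$, with $\kappa>0$ and $M\geq0$. Then
\begin{equation}\label{linest}
\frac{\dd}{\dd t}\|Q\|_2^2+\kappa\|\D\sigma\|_4^4\leq2M\|Q\|_2^2+432\,\kappa^{-3}\|\na^2u\|_4^4 .
\end{equation}
\end{proposition}
\begin{proof}
Let $P=s^2Q^2$ and multiply \eqref{DQ} by $2Q$. Young's inequality gives
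$$D_tQ^2+2\kappa P\leq2MQ^2+8P^{3/4}|\na^2u|\leq2MQ^2+\kappa P+432\,\kappa^{-3}|\na^2u|^4 .$$
By \eqref{divQ}, $|\D\sigma|^4\leq P$. Now integrate over $\Omega$, using that the flow preserves volume.
\end{proof}

\subsection{Global existence}
Set
$$\kappa_*=(54\cdot432\,K_0)^{1/4},\qquad\kappa=\kappa_*\mu/\nu .$$
By \eqref{b2}, the hypothesis of Proposition \ref{lin} holds for some $M$. Let $(u,\sigma)$ be the solution from Proposition \ref{local}, and let $t<T^*$.

{\bf Energy.} By \eqref{2d},
\begin{equation}\label{en}
\frac{\dd}{\dd t}\Big(\frac\varrho2\|u\|_2^2+\frac\mu2\int_\Omega s\Big)+\nu\|\na u\|_2^2+\frac\mu2\int_\Omega b(s^2-4)=\int_\Omega f\cdot u .
\end{equation}
Together with Ladyzhenskaya's inequality $\|u\|_4^4\leq C\|u\|_2^2\|\na u\|_2^2$, this bounds $\varrho\int_0^t\|u\|_4^4$ on bounded time intervals.

{\bf Second derivatives of the velocity.} Lemmas \ref{stokes} and \ref{prod} give
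$$\varrho\nu^3\|u(t)\|_\BB^4+\nu^4\int_0^t\|u\|_{W^{2,4}}^4\leq K_0\varrho\nu^3\|u_0\|_\BB^4+27K_0\int_0^t\big(\mu^4\|\D\sigma\|_4^4+\|f\|_4^4+C\varrho^4\|u\|_4^4\|u\|_\BB^4\big).$$
Integrate \eqref{linest} in time, multiply it by $27K_0\mu^4/\kappa$, and add. The terms with $\D\sigma$ cancel. By the choice of $\kappa$, the term $\int_0^t\|\na^2u\|_4^4$ appears on the right with coefficient $\nu^4/2$, and is absorbed. For $Y=\varrho\|u\|_\BB^4+\|Q\|_2^2$ we obtain
$$Y(t)+\int_0^t\|u\|_{W^{2,4}}^4\leq C\Big(Y(0)+\int_0^t\|f\|_4^4+\int_0^t\big(1+\varrho\|u\|_4^4\big)Y\Big).$$
Gr\"onwall's inequality yields
\begin{equation}\label{gron}
Y(t)+\int_0^t\|u\|_{W^{2,4}}^4\leq C\Big(Y(0)+\int_0^t\|f\|_4^4\Big)\exp\Big(C\int_0^t\big(1+\varrho\|u\|_4^4\big)\Big),
\end{equation}
where $C$ depends neither on $t$ nor on the data.

{\bf The stress.} By \eqref{2d} and \eqref{b2}, $D_ts\leq2|A|s-cs^3+C$. Young's inequality then gives $D_ts^6\leq C(1+|A|^4)$, so
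$$\|s(t)\|_\infty^6\leq\|s(0)\|_\infty^6+C\int_0^t\big(1+\|u\|_{W^{2,4}}^4\big).$$
By \eqref{divQ}, $\|\na\sigma\|_4^4\leq\|s\|_\infty^6\|Q\|_2^2$. Hence $\varrho\|u\|_\BB+\|\sigma\|_{W^{1,4}}$ is bounded on bounded time intervals, and $T^*=\infty$ by Proposition \ref{local}.

Suppose finally that $f\in L^\infty(0,\infty;L^4)$. Since $b(s^2-4)\geq s-C$, identity \eqref{en} and Poincar\'e's inequality give $\varrho\|u(t)\|_2^2\leq C$ and $\int_0^t\|\na u\|_2^2\leq C(1+t)$. The exponent in \eqref{gron} is then at most $C(1+t)$, and \eqref{exp} follows. This proves Theorem \ref{th1}.\hfill$\square$

\subsection{Optimality of the key estimate}
Let $\Omega=\T^2$, $\varrho=0$ and $f=0$. Under \eqref{b2}, estimate \eqref{gron} gives
\begin{equation}\label{ratio}
\int_0^T\|\na^2u\|_4^4\dd t\leq C\|Q(0)\|_2^2\qquad\text{for all strong solutions and all }T\leq1 .
\end{equation}

\begin{proposition}\label{sharp}
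If $b(s)=s^m$ with $0\leq m<1$, then \eqref{ratio} fails for every constant $C$.
\end{proposition}
\begin{proof}
Let $O$ be the rotation by $\pi/4$, let $L\geq2$, and take
$$\sigma_0=O\operatorname{diag}(\lambda,\lambda^{-1})O^\top,\qquad\lambda=L(2+\cos x_2).$$
Then $Q(0)=2(\sigma_0)_{22}(\lambda'/\lambda)^2\leq CL$.

We look for $\sigma=\sigma(t,x_2)$ and $u=(U(t,x_2),0)$. The momentum equation becomes $\nu\pa_2U=-\mu(\sigma_{12}-\overline{\sigma_{12}})$, where the bar denotes the mean. Since $u\cdot\na\sigma=0$, \eqref{gie} is an ordinary differential equation in $C^1(\T)$. As long as $\|s\|_\infty\leq8L$, we have pointwise
$$|\pa_t\sigma|\leq CL^{m+2},\qquad|\pa_t\pa_2\sigma|\leq CL^{m+1}|\pa_2\sigma| .$$
Initially $|\pa_2\sigma_{12}|\geq\frac12|\pa_2\sigma|\geq\frac12L|\sin x_2|$. So for a small $c>0$ the solution exists up to $T=cL^{-m-1}$, and $|\pa_2\sigma_{12}|\geq\frac14L|\sin x_2|$ on $[0,T]$. The left side of \eqref{ratio} is thus at least $c'L^{3-m}$, while $\|Q(0)\|_2^2\leq CL^2$. Let $L\to\infty$.
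\end{proof}

\section{Proof of Theorem \ref{th2}}\label{sec4}
Here $\Omega=\T^3$. The section has four parts: (1) contraction of the distance between two stresses; (2) estimation of the inertial part of the velocity; (3) the $L^\infty$ bound for the stress; (4) conclusion.

We write
$$v=\mu\nu^{-1}(-\Delta)^{-1}\mathbb P\D\sigma,\qquad w=u-v,\qquad g=b(s)s .$$
By assumption, $g\geq cs^{m+1}-C$. By Lemma \ref{trace},
\begin{equation}\label{logs}
D_t\log s\leq2|A|-\tfrac1{36}g\qquad\text{where }s\geq6 .
\end{equation}

\subsection{Contraction of the distance between two stresses}
\begin{proposition}\label{contr}
For $i=0,1$, let $A_i$ be an integrable function of time with values in trace-free matrices, and let $\sigma_i(t)\in\M$ solve
$$\dot\sigma_i=A_i\sigma_i+\sigma_iA_i^\top-b(s_i)\sigma_iN_i .$$
Put $\delta=\dist(\sigma_0,\sigma_1)$ and $s_*=\max\{s_0,s_1\}$. Then
\begin{equation}\label{cmp}
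|\sigma_1-\sigma_0|\leq2s_*\delta,\qquad1+\delta\leq C\log s_* ,
\end{equation}
and, at almost every time at which $\delta>0$,
\begin{equation}\label{dotd}
\dot\delta\leq4s_*|A_1-A_0|-c_0\,b(s_*)s_*^{1/2}\frac{\delta}{1+\delta}.
\end{equation}
Here $c_0$ and $C$ are positive absolute constants.
\end{proposition}
\begin{proof}
Let $\Gamma:[0,1]\to\M$ be the geodesic from $\sigma_0$ to $\sigma_1$. Write $\Gamma'=\Gamma^{1/2}X\Gamma^{1/2}$, so that $|X|=\delta$, and set $\phi(\theta)=s(\Gamma(\theta))$. By Lemma \ref{geo},
$$\phi'=\tfrac12\tr\big((\Gamma-\Gamma^{-1})X\big),\qquad\phi''=\tfrac12\tr\big((\Gamma+\Gamma^{-1})X^2\big).$$
Thus $|\phi'|\leq\delta\phi$ and $\phi$ is convex. In particular $\phi\leq s_*$ and $|\Gamma'|\leq2s_*\delta$, which proves the first bound in \eqref{cmp}. The second follows from $\dist(I,\sigma_i)=|\log\sigma_i|\leq\sqrt3\log(2s_*)$.

{\bf Lower bound for $\phi''$.} Let $e^{\ell_j}$ be the eigenvalues of $\Gamma$, with orthonormal eigenvectors $e_j$, ordered so that $|\ell_1|\geq|\ell_2|\geq|\ell_3|$. Put $n_j=2\cosh\ell_j$. Since $\ell_1+\ell_2+\ell_3=0$, we have $|\ell_1|\leq2|\ell_2|$, and hence $n_2^2\geq n_1\geq2\phi/3$. Since $X$ is symmetric and trace-free, $|Xe_3|^2\leq\frac23\delta^2$. Therefore
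\begin{equation}\label{hess}
\phi''=\frac12\sum_jn_j|Xe_j|^2\geq\frac16n_2\delta^2\geq\frac18\phi^{1/2}\delta^2 .
\end{equation}

{\bf The stretching terms.} The first variation formula reads
$$\delta\dot\delta=\langle\dot\sigma_1,\Gamma'(1)\rangle-\langle\dot\sigma_0,\Gamma'(0)\rangle .$$
The vector field $\sigma\mapsto A_0\sigma+\sigma A_0^\top$ generates isometries, so it does not contribute. What is left is the term $(A_1-A_0)\sigma_1+\sigma_1(A_1-A_0)^\top$ at $\sigma_1$. Its length is at most
$$2|\sigma_1^{-1/2}(A_1-A_0)\sigma_1^{1/2}|\leq4s_*|A_1-A_0| .$$

{\bf The relaxation terms.} By \eqref{alg}, these contribute $-2E$ to $\delta\dot\delta$, where
$$E=b(s_1)\phi'(1)-b(s_0)\phi'(0).$$
By symmetry we may assume $s_1\geq s_0$. Let $J=\int_0^1\theta\phi''\dd\theta$. Integration by parts gives $\phi'(1)=J+s_1-s_0\geq J$. Since $b$ is nondecreasing and $\phi''\geq0$,
$$E=\big(b(s_1)-b(s_0)\big)\phi'(1)+b(s_0)\int_0^1\phi''\dd\theta\geq b(s_*)J .$$
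Finally, $\phi(\theta)\geq s_*e^{-(1-\theta)\delta}$, so \eqref{hess} gives
$$J\geq\frac18s_*^{1/2}\delta^2\int_0^1\theta e^{-(1-\theta)\delta/2}\dd\theta\geq c\,s_*^{1/2}\frac{\delta^2}{1+\delta}.$$
This proves \eqref{dotd}.
\end{proof}

\subsection{Estimation of the inertial part of the velocity}
\begin{proposition}\label{inert}
Suppose that $T^*<\infty$, and that either $\varrho=0$ or $u\in L^4(0,T^*;L^6)$. Then
\begin{equation}\label{w}
\varrho\sup_{t<T^*}\|w\|_\BB^4+\int_0^{T^*}\|w\|_{W^{2,4}}^4\dd t<\infty .
\end{equation}
\end{proposition}
\begin{proof}
If $\varrho=0$, then $w=\nu^{-1}(-\Delta)^{-1}\mathbb Pf$ and the claim is clear. Let $\varrho>0$. For $k=2,4$ define
$$H_k(s)=\int_6^{\max\{s,6\}}\big(b(\zeta)\zeta\big)^{k-1}\frac{\dd\zeta}\zeta .$$
By \eqref{logs} and Young's inequality,
\begin{equation}\label{H}
D_tH_k+c\,g^k\leq C(1+|A|^k).
\end{equation}
Moreover, $cs^4-C\leq H_2\leq C(1+g^2)$, and $s^2\leq\eta g^2+C_\eta$ for every $\eta>0$.

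The momentum equation gives
$$\varrho\frac{\dd}{\dd t}\|u\|_2^2+\nu\|\na u\|_2^2\leq C(\|s\|_2^2+\|f\|_2^2).$$
Add a small multiple $\varepsilon$ of the integral of \eqref{H} with $k=2$, and then choose $\eta$ small. For $\mathcal E=\varrho\|u\|_2^2+\varepsilon\int H_2$ we obtain
\begin{equation}\label{E}
\frac{\dd}{\dd t}\mathcal E+c\big(\|\na u\|_2^2+\|g\|_2^2\big)\leq C(1+\|f\|_2^2),
\end{equation}
with $\varepsilon,c,C$ independent of $\varrho$. Consequently, on $[0,T^*)$,
\begin{equation}\label{v}
\|s\|_4+\|v\|_{W^{1,4}}+\|v\|_\infty\leq C .
\end{equation}

Write the stress equation as $\pa_t\sigma=-\pa_j(u_j\sigma)+\Sigma$, where $|\Sigma|\leq C(|A|+g)s$. Then $\pa_tv$ is the sum of multipliers of order $0$ applied to $u_j\sigma$ and a multiplier of order $-1$ applied to $\Sigma$. Sobolev's inequality and \eqref{v} give
\begin{align}
\|\pa_tv\|_4&\leq C\big(\|u\|_\infty\|s\|_4+\|\Sigma\|_2\big)\leq C\big(\|\na u\|_4+\|g\|_4\big),\label{vt4}\\
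\|\pa_tv\|_2&\leq C\big(\|u\|_4\|s\|_4+\|\Sigma\|_{4/3}\big)\leq C\big(\|\na u\|_2+\|g\|_2\big).\label{vt2}
\end{align}
By \eqref{H} with $k=4$, we have $\int_0^t\|g\|_4^4\leq C+C\int_0^t\|\na u\|_4^4$. Also $\|\na u\|_4\leq C(1+\|w\|_\BB)$. By Lemma \ref{prod} and \eqref{v},
$$\|u\cdot\na u\|_4\leq\|w\cdot\na w\|_4+\|v\|_\infty\|\na u\|_4+\|w\|_\infty\|\na v\|_4\leq C(1+\|u\|_6)(1+\|w\|_\BB).$$
The field $w$ solves
\begin{equation}\label{weq}
\varrho\pa_tw-\nu\Delta w+\na\pi=f-\varrho\pa_tv-\varrho u\cdot\na u,\qquad\D w=0,\qquad w(0)\in\BB .
\end{equation}
Lemma \ref{stokes} and the preceding bounds therefore give
$$\|w(t)\|_\BB^4+\int_0^t\|w\|_{W^{2,4}}^4\leq C+C\int_0^t(1+\|u\|_6^4)(1+\|w\|_\BB^4).$$
Gr\"onwall's inequality proves \eqref{w}.
\end{proof}

\subsection{The $L^\infty$ bound for the stress}
\begin{proposition}\label{bound}
If $T^*<\infty$ and \eqref{w} holds, then $s$ and $\na v$ are bounded on $[0,T^*)\times\T^3$.
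\end{proposition}
\begin{proof}
Fix $t_1<T^*$, and set
$$Z=\sup_{[0,t_1]}\|s\|_\infty\geq3,\qquad V=\sup_{[0,t_1]}\|\na v\|_\infty,\qquad\gamma=\frac{c_1}{Z^{1/2}\log Z},$$
where $c_1\leq1/4$ is a small absolute constant. The constants below do not depend on $t_1$, $Z$ or $V$.

{\bf Step 1: two particles.} Lift the solution to $\R^3$. Let $x(t)\neq y(t)$ be two trajectories, and write $\sigma_x=\sigma(t,x(t))$, and similarly for other quantities. Define
$$h=x-y,\qquad\ell=(h\cdot\sigma_x^{-1}h)^{1/2},\qquad\delta=\dist(\sigma_x,\sigma_y),\qquad q=\frac\delta{\ell^\gamma}.$$
Let $K(t)$ be the supremum of $q$ over all pairs of trajectories. We have $(2Z)^{-1/2}\leq\ell/|h|\leq(2Z)^{1/2}$ and $\gamma\log Z\leq1$. Hence
\begin{equation}\label{equiv}
C^{-1}|h|^\gamma\leq\ell^\gamma\leq C|h|^\gamma .
\end{equation}
Since $W^{1,4}\hookrightarrow C^{1/4}$, the function $K$ is bounded on $[0,t_1]$, and $K(0)\leq C$. By \eqref{cmp} and \eqref{equiv},
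\begin{equation}\label{holder}
[\sigma]_\gamma\leq CZK .
\end{equation}

Write $\dot h=A_xh+e$, where $|e|\leq[A]_\gamma|h|^{1+\gamma}$. Along $x(t)$,
$$\frac{\dd}{\dd t}\sigma_x^{-1}=-\sigma_x^{-1}A_x-A_x^\top\sigma_x^{-1}+b(s_x)N_x\sigma_x^{-1}.$$
The terms with $A_x$ cancel in the derivative of $\ell^2$, which leaves
$$\ell\dot\ell=h\cdot\sigma_x^{-1}e+\tfrac12b(s_x)\,h\cdot\sigma_x^{-1/2}N_x\sigma_x^{-1/2}h .$$
With $s_*=\max\{s_x,s_y\}$, \eqref{alg} now gives
$$-\frac{\dot\ell}\ell\leq2Z[A]_\gamma|h|^\gamma+b(s_*)s_* .$$
Combine this with \eqref{dotd}. At almost every time at which $q>0$,
$$\dot q\leq(4+2\gamma\delta)Z[A]_\gamma\frac{|h|^\gamma}{\ell^\gamma}+q\,b(s_*)s_*^{1/2}\Big(\gamma s_*^{1/2}-\frac{c_0}{1+\delta}\Big).$$
By \eqref{cmp}, $1+\delta\leq C\log Z$. So $\gamma\delta\leq C$, and the last bracket is nonpositive once $c_1$ is small. Thus $\dot q\leq CZ[A]_\gamma$. Integrating in time and taking the supremum over pairs, we get
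\begin{equation}\label{K}
K(t)\leq C+CZ\int_0^t[A]_\gamma\,\dd t' .
\end{equation}

{\bf Step 2: a polynomial bound for $V$.} Lemma \ref{LP} and \eqref{holder} give
$$[A]_\gamma\leq C\gamma^{-1}ZK+C\|w\|_{W^{2,4}} .$$
By \eqref{K}, \eqref{w} and Gr\"onwall's inequality, $K\leq CZ\exp(CZ^2/\gamma)$ on $[0,t_1]$. The second estimate of Lemma \ref{LP} then yields
\begin{equation}\label{V}
V\leq\frac{CZ}\gamma\log(e+CZ\sup K)\leq\frac{CZ^3}{\gamma^2}\leq CZ^4\log^2Z .
\end{equation}

{\bf Step 3: relaxation.} Let $C_1$ be large. At points where $s^{m+1}\geq C_1(1+V)$, we have $s\geq6$ and $g\geq72V$. There \eqref{logs} gives $D_t\log s\leq2\|\na w\|_\infty$, and the right side is integrable on $(0,T^*)$ by \eqref{w}. Following each trajectory, we conclude that $Z^{m+1}\leq C(1+V)$. With \eqref{V},
$$Z^{m+1}\leq CZ^4\log^2Z .$$
Since $m>3$, this bounds $Z$ independently of $t_1$. By \eqref{V}, the same holds for $V$.
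\end{proof}

\subsection{Conclusion}
{\bf Proof of (i) and (ii).} Suppose that $T^*<\infty$, and that either $\varrho=0$ or $u\in L^4(0,T^*;L^6)$. By Propositions \ref{inert} and \ref{bound}, $s$ is bounded and $\na u\in L^1(0,T^*;L^\infty)$. Since
$$\|\na^2u\|_4\leq C\|\na\sigma\|_4+\|w\|_{W^{2,4}},$$
inequality \eqref{naive} and Gr\"onwall's inequality bound $\|\sigma\|_{W^{1,4}}$ on $[0,T^*)$. Then
$$\varrho\|u\|_\BB\leq\varrho\|w\|_\BB+C\|\sigma\|_{W^{1,4}}$$
is bounded as well. This contradicts Proposition \ref{local}.

{\bf Proof of (iii).} Let $0<\varrho\leq1$. The constants in this step depend neither on $\varrho$ nor on time. Since $\mathcal E\leq C(1+\|\na u\|_2^2+\|g\|_2^2)$, inequality \eqref{E} bounds $\mathcal E$ uniformly. Hence \eqref{v} and \eqref{vt2} hold with uniform constants, and the integral of $\|g\|_2^2$ over any time interval of length at most one is bounded.

Let $y=\|\na w\|_2^2$. By \eqref{v},
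$$\|u\cdot\na u\|_2\leq\|u\|_6\|\na u\|_3\leq C(1+y)^{1/2}(1+\|\Delta w\|_2).$$
Test \eqref{weq} with $-\Delta w$ and use \eqref{vt2}:
$$\varrho y'+\nu\|\Delta w\|_2^2\leq C+C\varrho^2\|g\|_2^2+C\varrho^2(1+y)(1+\|\Delta w\|_2^2).$$
As long as $\varrho^2(1+y)\leq c_2$, with $c_2$ small, the term with $\Delta w$ on the right is absorbed, and
$$\varrho y'+cy\leq C+C\varrho^2\|g\|_2^2 .$$
On such an interval,
$$y(t)\leq y(0)+C+C\varrho\int_0^te^{-c(t-t')/\varrho}\|g(t')\|_2^2\,\dd t'\leq C_2 .$$
Choose $\varrho_0\leq1$ with $\varrho_0^2(1+C_2)<c_2$. By continuity, $y\leq C_2$ on all of $[0,T^*)$ whenever $\varrho\leq\varrho_0$. Then $u\in L^\infty(0,T^*;L^6)$, and (ii) gives $T^*=\infty$. This proves Theorem \ref{th2}.\hfill$\square$

\end{document}
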